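\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ainf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uE}{\underline{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\RcHom}{R\mathcal{H}om}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}
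\newcommand{\et}{\mathrm{\acute{e}t}}

\begin{document}

\title{A short proof of Fourier duality for Banach-Colmez spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ansch\"utz and Le Bras that relative Banach-Colmez spaces are dualizable and that their $\ell$-adic Fourier transform is an essentially involutive equivalence. The full faithfulness theorem on which it rests is reproved as well. All Ext computations are reduced to one vanishing statement, and the theorem of Breen behind it is proved in a few lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix primes $\ell\neq p$. Deligne's Fourier transform takes an $\ell$-adic complex on a vector space in characteristic $p$ to a complex on the dual space. It is invertible for the same reason as the Fourier transform on a finite abelian group: the sum of a non-trivial character is zero \cite{Lau}. The construction extends to perfect unipotent groups \cite{Sai}. There one also has to control the dual group, which is an Ext sheaf, and this is done by Breen's computation of the self-extensions of the perfect additive group \cite{Br}.

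Ansch\"utz and Le Bras \cite{AL} found an analytic counterpart of this theory. Let $E$ be a local field of residue characteristic $p$, let $S$ be a small v-stack, and let $X_S$ be the relative Fargues-Fontaine curve. Let $\cG$ be either the Banach-Colmez space of a flat coherent sheaf on $X_S$ with positive slopes, or a pro-\'etale $\uE$-local system, and put $\cG^\vee=\mathcal{H}om(\cG,[S/\uE])$. Their main theorem \cite[Propositions 3.34 and 3.35]{AL} is that $\cG$ is \emph{very nice}. This means that $\cG\cong\cG^{\vee\vee}$ and that the Fourier transform
\[
\cF_\psi\colon D_\et(\cG,\Lambda)\to D_\et(\cG^\vee,\Lambda)
\]
is an essentially involutive equivalence; it then commutes with Verdier duality. The hard part is the duality. They deduce it from a table of Ext groups, extending low-degree computations of Le Bras \cite{LB}, and from the resulting full faithfulness of
\[
R\tau_*\colon \mathcal{P}erf(X_S)\to D(S_v,\uE)
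\]
\cite[Theorem 3.8 and Corollary 3.10]{AL}. These two results have since been used in the study of pro-\'etale cohomology, see for instance \cite{LNRZ}.

In this text we reprove all these statements, for every $E$ and $S$, without assuming Breen's theorem or any result of \cite{AL}. They are Theorem~\ref{main}, Theorem~\ref{ff} and the formulas of \S\ref{line}. The proof becomes short for three reasons.
\begin{itemize}
\item Breen's theorem follows from the Artin-Schreier sequence. The groups $\Ext^i(\Ga,\Ga)$ are graded by polynomial degree, and Frobenius permutes the graded pieces freely. So $F-1$ cannot be surjective on such a group unless the group is zero. But it is surjective for $i>0$, because $\Ext^i(\F_q,\Ga)=0$.
\item Full faithfulness is local on the curve in the second variable. It can therefore be tested at one point of the curve, while the first variable is generated by $\cO$ and a skyscraper sheaf at \emph{another} point. Only a vanishing statement remains. In \cite{AL}, the complexes $\RHom(\cO^\sharp,\cO^\sharp)$ and $\RHom(\cO^\sharp,\uE)$ are computed separately, the second by means of a further period sheaf and an analytic lemma, and their generators are then matched with those on the curve. None of these steps is needed here.
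\item Two Hom-vanishing conditions define a self-dual class of complexes which contains the flat coherent sheaves with positive slopes and is stable under non-split extension by $\cO$. One argument then treats $\cG$ and $\cG^\vee$. We need neither the presentations of flat coherent sheaves obtained in \cite[\S2.4]{AL} from moduli stacks, nor effective v-descent for perfect complexes.
\end{itemize}

Breen's own proof uses computations from algebraic topology. Mathew \cite[Appendix A]{Mat}, following a suggestion of Scholze, replaced them by big Witt vectors and v-descent. Related vanishing theorems are known in functor cohomology \cite[Theorem 2.1]{FFSS}. We know of no earlier appearance of the grading argument given here.

Several ideas are borrowed. From \cite{AL} we keep the passage from $\Ainf$ to $\Ga$ by reduction modulo $\pi$ and MacLane's resolution, as well as the use of an $E$-torsor to prove orthogonality of characters. The gluing in Lemma~\ref{gen} is a variant of \cite[Proposition 2.7]{AL} and \cite[Lemma 1.5.2]{KL}. The splitting trick in Theorem~\ref{ff} is that of \cite[Proposition 19.5.3]{SW}, and acyclicity of positive Banach-Colmez spaces appears in \cite[\S V.2]{FS}. The passage from orthogonality to inversion is the classical one \cite[\S1.2]{Lau}.

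One point of formulation differs. In the arXiv version of \cite{AL}, to which our numbering refers, inversion is stated up to a shift, dualizing sheaves being tacitly trivialized. We keep track of a rank one local system on $S$, which cannot be dropped in general (\S\ref{twist}).

\subsection*{Notations and conventions}

The field $E$ has any characteristic, uniformizer $\pi$ and residue field $\F_q$, and $C$ is a completed algebraic closure of $E$. All v-stacks are small and live on perfectoid spaces over $\F_q$.

A perfect complex $K$ on $X_S$ is a family of perfect complexes on the adic spaces $X_T$, for affinoid perfectoid $T\to S$, compatible with pullback. We write $R\tau_*K$ for $T\mapsto R\Gamma(X_T,K)$, where cohomology is taken in the analytic topology. We use the following facts from \cite{FS}.
\begin{enumerate}
\item[(F1)] For a vector bundle $\mathcal{E}$, $R\tau_*\mathcal{E}$ is a v-sheaf of complexes, and $R\tau_*\cO=\uE$ (II.2.1, II.2.5).
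\item[(F2)] If $S$ is affinoid perfectoid, every vector bundle on $X_S$ is a quotient of some $\cO(-n)^m$ with $n>0$ (II.2.6).
\item[(F3)] Over a geometric point, an untilt defines a Cartier divisor $D$ with $\cO(D)\cong\cO(1)$. Every vector bundle is a sum of bundles $\cO(\lambda)$, and $\cO(\lambda)$ has a non-zero section if and only if $\lambda\geq0$. For $0<\lambda\leq1$, $R\tau_*\cO(\lambda)$ is a perfectoid open polydisc of dimension $\deg\cO(\lambda)$ (II.1.18, II.2.3--5, II.2.14).
\item[(F4)] If all slopes of $\mathcal{E}$ are positive, resp.\ negative, then $R\tau_*\mathcal{E}$, resp.\ $R\tau_*\mathcal{E}[1]$, is a sheaf in degree $0$. It is representable in locally spatial diamonds, partially proper and cohomologically smooth over $S$ (II.3.4, II.3.5).
\end{enumerate}

The coefficient ring $\Lambda$ is a $\Z/\ell^n$-algebra. We fix a locally constant character $\psi\colon E\to\Lambda^\times$ which is non-trivial, in the sense that the elements $\psi(a)-1$ generate the unit ideal. For $\mathrm{Spec}\,\Lambda$ connected this just means $\psi\neq1$. It defines a local system $\cL_\psi$ on $[S/\uE]$. We use the six operations of \cite{Sch}, extended to stacky morphisms as in \cite{GHW} and \cite[\S3.4]{HM}. For stacky morphisms we need only composition, base change, the projection formula and adjunction.

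\section{Perfect complexes and their Banach-Colmez spaces}

In this section we resolve perfect complexes by line bundles, and use this to describe the spaces to which the Fourier transform will be applied.

\subsection{Resolutions by line bundles}

Recall that a perfect complex on an affinoid analytic adic space comes from a perfect complex of modules over the ring of functions, with the same Tor-amplitude \cite[Theorem 1.4]{And}.

\begin{lemma}\label{gen}
Let $S$ be affinoid perfectoid.
\begin{enumerate}
\item A perfect complex on $X_S$ of Tor-amplitude in $[-1,0]$ is isomorphic to $[\mathcal{N}\to\cO(-n)^m]$, with $\mathcal{N}$ a vector bundle and $n>0$.
\item The bundles $\cO(n)$, $n\in\Z$, generate $\mathcal{P}erf(X_S)$ under shifts, cones and direct summands.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ have Tor-amplitude in $[a,0]$. Cutting a fundamental annulus in two, we cover $X_S$ by affinoids $U_1,U_2$ with affinoid intersection. Choose maps $u_i\colon\cO_{U_i}^r\to K$ which are surjective on $H^0$. On $U_1\cap U_2$ there are matrices $A,B$ with $u_1=u_2A$ and $u_2=u_1B$ in the derived category. Then
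\[
(u_1,0)\begin{pmatrix}1&B\\0&1\end{pmatrix}=(u_1,u_2)=(0,u_2)\begin{pmatrix}1&0\\A&1\end{pmatrix}.
\]
These invertible matrices glue $\cO^{2r}_{U_1}$ and $\cO^{2r}_{U_2}$ to a vector bundle, which by Mayer-Vietoris maps to $K$, surjectively on $\mathcal{H}^0$. By (F2) we get a map $\cO(-n)^m\to K$ with the same property. Its fiber has Tor-amplitude in $[\min(a+1,0),0]$. This proves (1).

Iterating $N\geq-a$ times gives a triangle $P\to K\to\mathcal{W}[N]$, where $P$ is built from the $\cO(n)$ by shifts and cones and $\mathcal{W}$ is a vector bundle. Vector bundles on $X_S$ have no cohomology above degree $1$, so the second map is zero for $N>1-a$. Thus $K$ is a summand of $P$.
\end{proof}

By (2) and (F1), $R\tau_*K$ is an object of $D(S_v,\uE)$ for every perfect complex $K$ and every $S$.

\subsection{Complexes of connected type}

Put $K^\dagger=\RcHom(K,\cO[1])$, so that $K^{\dagger\dagger}\cong K$.

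\begin{definition}
A perfect complex $K$ on $X_S$ is \emph{of connected type} if it has Tor-amplitude in $[-1,0]$ and, at every geometric point $s$ of $S$,
\[
\Hom(\cO[1],K_s)=0,\qquad \Hom(K_s,\cO)=0.
\]
\end{definition}

The two conditions say that $H^{-1}(X_s,K_s)$ and $H^{-1}(X_s,K_s^\dagger)$ vanish. So $K^\dagger$ is of connected type if $K$ is.

\begin{example}\label{flat}
A flat coherent sheaf is locally the cokernel of a fiberwise injective map of vector bundles. It therefore has Tor-amplitude in $[-1,0]$ and satisfies the first condition. If its slopes are positive, torsion counting as slope $+\infty$, it satisfies the second.
\end{example}

Let $f$ be separated, representable in locally spatial diamonds and cohomologically smooth. We call $f$ \emph{acyclic} if the trace $f_!f^!\Lambda\to\Lambda$ is an isomorphism. This can be tested on geometric fibers. It implies $f_!f^!\cong\mathrm{id}$, so that $f^*$ is fully faithful. A torsor under an acyclic group is acyclic. If $g$ is acyclic and $f$ is smooth, then $f$ is acyclic if and only if $fg$ is.

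\begin{proposition}\label{acyclic}
Let $K$ be of connected type. Then $\BC(K):=R\tau_*K$ is a sheaf in degree $0$, and $f\colon\BC(K)\to S$ is representable in locally spatial diamonds, partially proper, cohomologically smooth and acyclic. Moreover $f_!\Lambda$ is a rank one local system placed in degree $2\deg K$.
\end{proposition}

\begin{proof}
We may assume $S$ affinoid perfectoid. Suppose first that $K$ is a vector bundle with positive slopes. By (F4), only acyclicity and the dimension are in question, so we may take $S$ to be a geometric point and $K=\cO(\lambda)$, of rank $r$. For $\lambda\leq1$ we have an open polydisc, which is acyclic. For $\lambda>1$, the sequence $0\to\cO(\lambda-1)\to\cO(\lambda)\to\cO_D^r\to0$ makes $\BC(K)$ a torsor under $\BC(\cO(\lambda-1))$ over an affine $r$-space. By induction, $\BC(K)$ is acyclic of dimension $\deg K$.

In general, write $K\cong[\mathcal{N}\to\cO(-n)^m]$ by Lemma~\ref{gen}. At each geometric point, $H^0(X_s,\mathcal{N})=H^{-1}(X_s,K_s)=0$, so $\mathcal{N}$ has negative slopes. Hence $R\tau_*K$ lies in degrees $[0,1]$, and its $\mathcal{H}^0$ is the kernel of
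\[
R^1\tau_*\mathcal{N}\to R^1\tau_*\cO(-n)^m.
\]
By (F4) this kernel is representable in locally spatial diamonds, partially proper, and locally of finite transcendence degree over $S$.

Now apply the same argument to $K^\dagger$ and dualize. We get $K\cong[\cP_1\to\cP_0]$ with both bundles of positive slopes. Hence $R\tau_*K$ also lies in degrees $[-1,0]$. So it is a sheaf, and
\[
0\to\BC(\cP_1)\to\BC(\cP_0)\to\BC(K)\to0
\]
is exact. Smoothness descends along smooth surjections \cite[Proposition 23.13]{Sch}. The first case thus shows that $f$ is smooth and acyclic, of dimension $\deg\cP_0-\deg\cP_1=\deg K$.

Finally, since $\BC(K)$ is a smooth group, $f^!\Lambda\cong f^*e^*f^!\Lambda$ with $e$ the zero section. Acyclicity then gives $f_!\Lambda\cong(e^*f^!\Lambda)^{-1}$.
\end{proof}

\section{The Fourier transform}

We first prove Breen's theorem and deduce full faithfulness, which identifies the duals. We then establish the inversion formula.

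\subsection{Extensions of the additive group}

We use \emph{MacLane's resolution} \cite{Mac}, \cite[\S3]{Br}, a general construction of homological algebra. For a commutative ring $\Xi$ and a $\Xi$-module $P$, it is a resolution $M_\bullet(P)\to P$, functorial in $(\Xi,P)$, each term of which is a functorial direct summand of a finite sum of free modules $\Xi[\Xi^s\times P^t]$. By sheafification it exists in any ringed topos. Nothing else about it will be needed.

Let $\Ga$ be the structure sheaf on the \'etale site of perfect affine $\F_q$-schemes, viewed as a sheaf of $\F_q$-vector spaces, and let $F$ be its $q$-Frobenius. Put
\[
A^\bullet=\Hom_{\F_q}(M_\bullet(\Ga),\Ga).
\]
Affine schemes have no higher coherent cohomology, so $H^i(A^\bullet)=\Ext^i_{\F_q}(\Ga,\Ga)$.

\begin{theorem}[Breen]\label{breen}
One has $H^i(A^\bullet)=0$ for $i>0$, and the $F^n$, $n\in\Z$, form an $\F_q$-basis of $H^0(A^\bullet)$.
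\end{theorem}

\begin{proof}
Each $A^j$ is a summand of a finite sum of rings $\F_q[x_1^{1/p^\infty},\dots,x_t^{1/p^\infty}]$. By Yoneda's lemma, the projectors and the differentials are linear combinations of $\F_q$-linear substitutions of the variables. They preserve total degree. Hence $H^i=H^i(A^\bullet)$ is a direct sum of pieces $H^i_d$, for $d\in\Z[1/p]$, $d\geq0$. The part of $A^\bullet$ of degree $0$ is $\Hom(M_\bullet(0),\F_q)$, so $H^i_0=0$.

Precomposition with $F$ is the substitution $x_j\mapsto x_j^q$. It maps $H^i_d$ isomorphically onto $H^i_{qd}$. The group $q^\Z$ acts freely on the positive degrees, so
\[
\mathrm{coker}(F^*-1\colon H^i\to H^i)\cong\bigoplus_{d}H^i_d,
\]
where $d$ runs over representatives of the orbits. Apply $\Ext^*_{\F_q}(-,\Ga)$ to the Artin-Schreier sequence
\[
0\to\F_q\to\Ga\xrightarrow{F-1}\Ga\to0.
\]
This embeds the cokernel into $\Ext^i_{\F_q}(\F_q,\Ga)=H^i(\mathrm{Spec}\,\F_q,\Ga)$. For $i>0$ that group is zero, so every $H^i_d$ is zero. For $i=0$ it has dimension one, so the cokernel is spanned by $\mathrm{id}\in H^0_1$. Hence $H^0=\bigoplus_n\F_q F^n$.
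\end{proof}

\subsection{Full faithfulness}

Let $T=\Spa(R,R^+)$ be affinoid perfectoid over $C^\flat$, with untilt $T^\sharp=\Spa(R^\sharp,R^{\sharp+})$ over $C$. On $T_v$ we have the untilted structure sheaves $\cO^{\sharp+}\subset\cO^\sharp$, the sheaf $\Ainf=W_{\cO_E}(\cO^+)$ with its Frobenius $\varphi$, and Fontaine's map $\theta\colon\Ainf\to\cO^{\sharp+}$. We write $c_0(M)$ for the module of sequences $(r_n)_{n\in\Z}$ in $M$ which tend to $0$ as $|n|\to\infty$.

\begin{lemma}\label{ainf}
The map $(r_n)\mapsto\sum_n r_n\,\theta\varphi^n$ is an isomorphism
\[
c_0(R^\sharp)\cong\RHom_{T_v,\cO_E}(\Ainf,\cO^\sharp).
\]
\end{lemma}

\begin{proof}
The sheaves $\underline{\cO_E}^s\times\Ainf^t$ are represented by affinoid perfectoid spaces, which are qcqs. By MacLane's resolution, $\RHom_{\cO_E}(\Ainf,-)$ therefore commutes with filtered colimits of sheaves, and in particular with inverting $\pi$. So it suffices to show that
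\[
c_0(R^{\sharp+})\to\RHom_{\cO_E}(\Ainf,\cO^{\sharp+})
\]
is an almost isomorphism. Both sides are derived $\pi$-complete, so we may reduce modulo $\pi$. Since $\Ainf/\pi=\cO^+$, the map becomes
\[
\bigoplus_{n\in\Z}(R^{\sharp+}/\pi)\,F^n\to\RHom_{\F_q}(\cO^+,\cO^{\sharp+}/\pi).
\]
The sheaf $(\cO^+)^t$ is a perfectoid closed ball. Its cohomology with values in $\cO^{\sharp+}/\pi$ is almost $(R^{\sharp+}/\pi)[x_1^{1/p^\infty},\dots,x_t^{1/p^\infty}]$, in degree $0$ \cite[Proposition 8.8]{Sch}. Hence MacLane's resolution almost identifies the target with $A^\bullet\otimes_{\F_q}R^{\sharp+}/\pi$, and Theorem~\ref{breen} applies.
\end{proof}

Let $i\colon T^\sharp\to X_T$ be the divisor given by the untilt. For $K\in\mathcal{P}erf(X_T)$, we can restrict a section of $K$ along $i$ and then apply a linear form. This defines a map
\[
\mathrm{ev}_K\colon\RHom_{T^\sharp}(i^*K,\cO)\to\RHom_{T_v,E}(R\tau_*K,\cO^\sharp).
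\]

\begin{proposition}\label{ev}
The map $\mathrm{ev}_K$ is an isomorphism for every $K$.
\end{proposition}

\begin{proof}
The complexes $K$ for which this holds are stable under shifts, cones and summands. For $K=\cO$, the map is the identity of $R^\sharp$.

Choose $\pi^\flat\in C^\flat$ with $(\pi^\flat)^\sharp=\pi$, and put $\xi=\pi-[\pi^\flat]^{q+1}$. This element defines a second untilt of $C^\flat$, hence by pullback a divisor $D\subset X_T$, with $R\tau_*\cO_D=(\Ainf/\xi)[1/\pi]$. Since $(q+1)q^n\neq1$ for all $n\in\Z$, the elements
\[
\theta\varphi^n(\xi)=\pi-\pi^{(q+1)q^n}\in C
\]
all have absolute value between $|\pi|$ and $1$. In particular $D$ does not meet $T^\sharp$, so the source of $\mathrm{ev}_{\cO_D}$ is zero. By Lemma~\ref{ainf}, its target is the fiber of the endomorphism $(r_n)\mapsto(\theta\varphi^n(\xi)\,r_n)$ of $c_0(R^\sharp)$. By the same bounds this endomorphism is invertible, so the target is zero too.

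The claim thus holds for $\cO$ and $\cO_D$. The sequences $0\to\cO(n-1)\to\cO(n)\to\cO_D\to0$ give it for all $\cO(n)$, and Lemma~\ref{gen} gives it for all $K$.
\end{proof}

\begin{theorem}\label{ff}
For any small v-stack $S$ and any $K,L\in\mathcal{P}erf(X_S)$, the natural map
\[
R\tau_*\RcHom(K,L)\to\RcHom_{S_v,E}(R\tau_*K,R\tau_*L)
\]
is an isomorphism. In particular $R\tau_*$ is fully faithful.
\end{theorem}

\begin{proof}
It suffices to prove, for $S$ affinoid perfectoid, that
\begin{equation}\label{map}
\RHom_{X_S}(K,L)\to\RHom_{S_v,E}(R\tau_*K,R\tau_*L)
\end{equation}
is an isomorphism.

We first pass to a perfectoid cover of the curve. For $T\to S$, let $\rho\colon Z_T\to X_T$ be the base change of $X_T$ from $E$ to $C$. The space $Z_T$ is perfectoid, with tilt $(T\times\Spa\,C^\flat)/\varphi_T^\Z$ \cite[\S II.1]{FS}. As $E$ is discretely valued, $E\to C$ has a continuous $E$-linear retraction. This gives an $\cO_{X_T}$-linear retraction of
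\[
\cO_{X_T}\to R\rho_*\cO_{Z_T}=\cO_{X_T}\widehat\otimes_EC,
\]
functorial in $T$. So $L$ is a summand of $R\rho_*\rho^*L$, functorially in $T$, and it suffices to treat the map \eqref{map} with $L$ replaced by $R\rho_*\rho^*L$.

The functor $T\mapsto Z_T$ becomes $T\mapsto T\times\Spa\,C^\flat$ on the cover $S\times\Spa\,C^\flat$ of $Z_S$. It therefore preserves finite limits and covers, and defines a morphism of topoi $\sigma\colon(Z_S)_v\to S_v$. On this cover, $\sigma^{-1}$ is pullback along the projection to $S$. Analytic and v-cohomology of perfect complexes agree on perfectoid spaces \cite[Proposition 8.8]{Sch}, so $R\tau_*R\rho_*\rho^*L=R\sigma_*\rho^*L$. By adjunction, the map to be studied is obtained by taking global sections in
\[
\RcHom_{\cO}(\rho^*K,\rho^*L)\to\RcHom_{E}(\sigma^{-1}R\tau_*K,\rho^*L),
\]
a map of complexes on $(Z_S)_v$ induced by $\sigma^{-1}R\tau_*K\to\rho^*K$.

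We claim that this map of complexes is an isomorphism. The claim is local on $Z_S$. Since $L$ is perfect, we may therefore replace $\rho^*L$ by $\cO$, and test the claim on affinoid perfectoid spaces $T$ over $S\times\Spa\,C^\flat$. On sections over such a $T$ the map is $\mathrm{ev}_{K_T}$, and Proposition~\ref{ev} concludes.
\end{proof}

\subsection{Duality and the inversion formula}

We recall the definitions of \cite[\S\S3.2--3.3]{AL}. A \emph{stack in $E$-vector spaces} $f\colon\cG\to S$ is the Picard stack attached to an object of $D(S_v,\uE)$ in degrees $[-1,0]$. Its dual $f^\vee\colon\cG^\vee\to S$ is attached to the truncation of $\RcHom_E(\cG,\uE[1])$ in degrees $\leq0$. One calls $\cG$ \emph{dualizable} if $\cG\to\cG^{\vee\vee}$ is an isomorphism. One calls it \emph{nice} if $\cG$ and $\cG^\vee$ are relative Artin v-stacks with smooth covers which, over $S$, are compactifiable, representable in locally spatial diamonds and locally of finite transcendence degree.

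Let $e,e^\vee$ be the zero sections, and let $\pr,\pr^\vee$ be the projections of $\cG^\vee\times_S\cG$ to $\cG$ and $\cG^\vee$. Let $\cL$ be the pullback of $\cL_\psi$ along the pairing $\cG^\vee\times_S\cG\to[S/\uE]$. It is multiplicative in each variable. The Fourier transforms are
\[
\cF_\psi(A)=\pr^\vee_!(\pr^*A\otimes\cL),\qquad
\cF^\vee_\psi(B)=\pr_!(\pr^{\vee*}B\otimes\cL).
\]

\begin{theorem}\label{main}
Let $S$ be a small v-stack, and let $\cG$ be one of the following:
\begin{enumerate}
\item[(a)] $\BC(K)$ with $K$ of connected type, for instance a flat coherent sheaf with positive slopes;
\item[(b)] a pro-\'etale $\uE$-local system $\LL$;
\item[(c)] the classifying stack $[S/\LL]$ of such a local system.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item The stack $\cG$ is nice and dualizable. Its dual is $\BC(K^\dagger)$, $[S/\LL^*]$ or $\LL^*$, respectively.
\item The complex $\omega=(f^\vee\times f)_!\cL$ on $S$ is a rank one local system, placed in degree $2\deg K$ in case {\rm(a)} and in degree $0$ otherwise.
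\item The functor $\cF_\psi\colon D_\et(\cG,\Lambda)\to D_\et(\cG^\vee,\Lambda)$ is an equivalence, and
\[
\cF^\vee_{\psi^{-1}}\circ\cF_\psi\cong(-)\otimes f^*\omega,\qquad
\cF_\psi\circ\cF^\vee_{\psi^{-1}}\cong(-)\otimes f^{\vee*}\omega.
\]
\item For relative Verdier duality, $\mathbb{D}_{f^\vee}\circ\cF_\psi\cong f^{\vee*}\omega^{-1}\otimes(\cF_{\psi^{-1}}\circ\mathbb{D}_f)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
In case (a), Theorem~\ref{ff} with $L=\cO[1]$ gives
\[
\RcHom_E(\BC(K),\uE[1])\cong\BC(K^\dagger).
\]
The same holds with $K$ and $K^\dagger$ exchanged. Both isomorphisms come from the pairing $K^\dagger\otimes K\to\cO[1]$, so $\cG$ is dualizable. It is nice by Proposition~\ref{acyclic}.

In cases (b) and (c) the duality is immediate, and we only need a chart for $[S/\LL]$. Over $B=\BC(\cO(1))\setminus\{0\}$, which is smooth and surjective over $S$, the universal section gives a complex of connected type $K=[\LL\otimes\cO\to\LL\otimes\cO(1)]$. The boundary map $\BC(K)\to[B/\LL]$ has fiber $\BC(\LL\otimes\cO(1))$. So it is smooth and surjective, and $\BC(K)$ is the required chart.
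\end{proof}

The remaining assertions rest on the orthogonality of characters.

\begin{lemma}\label{orth}
In cases {\rm(a)} and {\rm(c)}, one has $\pr^\vee_!\cL\cong e^\vee_!f_!\Lambda$.
\end{lemma}

\begin{proof}
In these cases $\cG^\vee$ is a separated sheaf, so $e^\vee$ is a closed immersion. By base change, $e^{\vee*}\pr^\vee_!\cL=f_!\Lambda$. It remains to see that the stalks away from the zero section vanish. We may thus assume that $S$ is a geometric point, with a section $\chi$ of $\cG^\vee\setminus\{0\}$. Put $\cL_\chi=\chi^*\cL_\psi$, and let $N$ be a cohomology sheaf of $f_!\cL_\chi$. We must show that $\Gamma(S,N)=0$.

Let $m,p_1,p_2\colon\cG\times_S\cG\to\cG$ be the addition and the projections. Both $(p_1,m)$ and $(p_1,p_2)$ are isomorphisms onto $\cG\times_S\cG$, and $m^*\cL_\chi\cong p_1^*\cL_\chi\otimes p_2^*\cL_\chi$. Applying $p_{1!}$ gives
\[
f^*f_!\cL_\chi\cong\cL_\chi\otimes f^*f_!\cL_\chi.
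\]
Hence $\Gamma(S,N)$ injects into $\Gamma(\cG,f^*N)\cong\Gamma(\cG,\cL_\chi\otimes f^*N)$. We show that this last group consists of elements of $\Gamma(S,N)$ killed by all $\psi(a)-1$. It is then zero, because $\psi$ is non-trivial.

In case (c), $\cG=[S/\underline{V}]$ and $\chi$ is a surjective linear form $V\to E$. The group in question is the group of invariants of $V$ acting on $\Gamma(S,N)$ through $\psi\circ\chi$, as required.

In case (a), $\chi$ is a map $K\to\cO[1]$ which is non-zero at every geometric point. Its fiber $K_\chi$ is again of connected type. Indeed, it is an extension of $K$ by $\cO$, which gives the Tor-amplitude and the first condition. The second follows from the exact sequence
\[
0=\Hom(K,\cO)\to\Hom(K_\chi,\cO)\to E\xrightarrow{\ \chi\ }\Hom(K,\cO[1]).
\]
By Proposition~\ref{acyclic}, $h\colon H=\BC(K_\chi)\to S$ is acyclic. So $\Gamma(H,h^*N)=\Gamma(S,N)$, and $E$ acts trivially on this group. But $H\to\cG$ is the $\uE$-torsor defining $\cL_\chi$. Sections of $\cL_\chi\otimes f^*N$ are therefore sections of $h^*N$ on which $E$ acts through $\psi^{-1}$, and the claim follows.
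\end{proof}

\begin{proof}[Proof of (2), (3) and (4)]
We first prove (2), together with the formulas
\begin{equation}\label{kernel}
\pr_!\cL\cong e_!\omega,\qquad\pr^\vee_!\cL\cong e^\vee_!\omega.
\end{equation}
If $\pr_!\cL\cong e_!W$ for some $W$ on $S$, then $W\cong\omega$, as one sees by applying $f_!$. The same holds on the dual side. In case (a), Lemma~\ref{orth} for $\cG$ and for $\cG^\vee$ thus gives \eqref{kernel}, with $\omega\cong f_!\Lambda$. Then (2) is part of Proposition~\ref{acyclic}.

Cases (b) and (c) are dual to each other, so consider (b). Lemma~\ref{orth} for $\cG^\vee$ gives the first formula. For the second, base change reduces us to the universal local system on $S=[*/\underline{\GL(V)}]$, where $V=E^r$. Then $\cG^\vee$ is the classifying stack of $\GL(V)\ltimes V^*$, and sheaves on it are smooth representations \cite[Theorem V.1.1]{FS}. The sheaf $e^\vee_!\Lambda$ is $C_c^\infty(V^*,\Lambda)$, with $V^*$ acting by translation. The sheaf $\pr^\vee_!\cL$ is $C_c^\infty(V,\Lambda)$, with $y\in V^*$ acting by multiplication by $\psi(\langle y,-\rangle)$. Let $\mu$ be the free rank one module of $\Lambda$-valued Haar measures on $V^*$. The Fourier transform of functions is an equivariant map
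\[
C_c^\infty(V^*,\Lambda)\otimes\mu\to C_c^\infty(V,\Lambda).
\]
It is bijective by classical Fourier inversion. (One may localize $\Lambda$; since $p$ is invertible, each $\psi(a)-1$ is then zero or a unit.) This gives the second formula, with $\omega\cong\mu$, and proves (2).

For (3), let $\delta\colon\cG\times_S\cG\to\cG$ be the difference map and $\Delta$ the diagonal. By base change, the projection formula and multiplicativity of $\cL$, the functor $\cF^\vee_{\psi^{-1}}\circ\cF_\psi$ has kernel
\[
\delta^*\pr_!\cL\cong\delta^*e_!\omega\cong\Delta_!f^*\omega.
\]
It is therefore $(-)\otimes f^*\omega$. The other composite is computed in the same way from the second formula in \eqref{kernel}. Both composites are equivalences by (2).

For (4), the projection formula gives $f^\vee_!(\cF_\psi A\otimes B)\cong f_!(A\otimes\cF^\vee_\psi B)$. Applying $\Hom(-,\Lambda)$, we get
\[
\Hom(B,\mathbb{D}_{f^\vee}\cF_\psi A)\cong\Hom(\cF^\vee_\psi B,\mathbb{D}_fA).
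\]
The substitution $x\mapsto-x$ on $\cG$ shows that $\psi$ and $\psi^{-1}$ have the same $\omega$. By (3) for $\psi^{-1}$, the right adjoint of $\cF^\vee_\psi$ is thus $f^{\vee*}\omega^{-1}\otimes\cF_{\psi^{-1}}$, and (4) follows.
\end{proof}

\section{Examples}

We end with two special cases, which complete the comparison with \cite{AL}.

\subsection{The case of the affine line}\label{line}

Let $S$ be affinoid perfectoid, with an untilt over $E$ defining a divisor $D\subset X_S$. Then $R\tau_*\cO_D=\cO^\sharp$. The sheaf $\mathcal{T}=R\tau_*\cO_D(D)$ is an invertible $\cO^\sharp$-module, trivialized by any generator of $\ker\theta$; it is the twist denoted $\cO^\sharp(-1)$ in \cite{AL}. Theorem~\ref{ff} and the resolution $[\cO(-D)\to\cO]$ of $\cO_D$ give
\begin{align*}
\RcHom_E(\uE,\uE)&\cong\uE, &\RcHom_E(\cO^\sharp,\uE)&\cong\mathcal{T}[-1],\\
\RcHom_E(\uE,\cO^\sharp)&\cong\cO^\sharp, &\RcHom_E(\cO^\sharp,\cO^\sharp)&\cong\cO^\sharp\oplus\mathcal{T}[-1].
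\end{align*}
This is \cite[Theorem 3.8]{AL}.

\subsection{The case of an $E$-line with its automorphisms}\label{twist}

Let $S=[*/\underline{E^\times}]$, and let $\cG$ be the tautological local system of rank one. Then $\omega$ is the module of Haar measures on the dual line. The group $E^\times$ acts on it through $|\cdot|^{\pm1}$, which is non-trivial unless $q=1$ in $\Lambda$. Since $\cF^\vee_{\psi^{-1}}\cF_\psi(e_!\Lambda)\cong e_!\omega$, the composite is in general not a shift. So the twist in Theorem~\ref{main} is necessary. Wherever its underlying local system is trivial, one recovers the formulation by shifts of \cite[Definition 3.23]{AL}.

\end{document}
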